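\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Lf}{\mathrm{L}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Mahler measures and computations without regulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the Mahler measure formulas that Lal\'{\i}n obtained by means of regulators, including those for generalized Mahler measures. The two hardest examples are compared directly with easy ones. Smyth's value $14\zeta(3)/(3\pi^2)$ follows from a symmetry of three points on a circle, and Condon's value $28\zeta(3)/(5\pi^2)$ from a first-order difference equation. Neither argument involves a trilogarithm identity, and the second does not involve $\sqrt5$.
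\end{abstract}

\section{Introduction}

Let the variables of a nonzero rational function $P\in\Cset(x_1,\dots,x_n)$ be independent and uniformly distributed on the unit circle, and write $\EE$ for the resulting mean over the torus $\TT^n$. The function $\log|P|$ is integrable, and
\[ m(P):=\EE\log|P| \]
is the (logarithmic) Mahler measure of $P$.

Following work of Deninger, Boyd, Rodriguez-Villegas and Maillot, Lal\'{\i}n \cite{L8} evaluated a series of Mahler measures by integrating regulator forms with Stokes's Theorem. Her main result is the following list, in which each formula is credited to its first proof.

\begin{thm}\label{main} We have
\begin{align}
m(1+x+y+z)&=\tfrac{7}{2\pi^2}\zeta(3) &&\text{Smyth \cite{B1}}\label{A}\\
m(1+x+y^{-1}+(1+x+y)z)&=\tfrac{14}{3\pi^2}\zeta(3) &&\text{Smyth \cite{S2}}\label{B}\\
m((1-x)(1-y)+(1+x)(1+y)z)&=\tfrac{7}{\pi^2}\zeta(3) &&\text{Lal\'{\i}n \cite{L}}\label{C}\\
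m(1+x+2y+(1-x)z)&=\tfrac{7}{2\pi^2}\zeta(3)+\tfrac{\log2}{2} &&\text{Lal\'{\i}n \cite{L}}\label{D}\\
m((1-y)(1+x)+(1-x)z)&=\tfrac{28}{5\pi^2}\zeta(3) &&\text{Condon \cite{Co}}\label{E}\\
m((1+x_1)(1+x)+(1-x_1)(1+y)z)&=\tfrac{24}{\pi^3}\Lf(\chi_{-4},4) &&\text{Lal\'{\i}n \cite{L,L4}}\label{F}
\end{align}
\end{thm}

The earlier proofs of (\ref{B}) and (\ref{E}) pass through numbers that are absent from the answers. For (\ref{B}), both \cite{S2} and \cite{L8} need a relation between trilogarithms at $3$ and $-3$, which \cite{L8} derives from Goncharov's 22-term equation. For (\ref{E}), the simplest proof known to us is that of Rogers \cite{R}. He inserts a parameter, continues the resulting series analytically, finds a closed form in polylogarithms, and specializes it at the golden ratio. The proofs in \cite{Co} and \cite{L8} also depend on polylogarithms at the golden ratio. It is suggested in \cite{L8} that these steps may be unavoidable.

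Here we avoid them. Formulas (\ref{A}) and (\ref{C}) come from one Fourier series. Denoting the left-hand sides in Theorem \ref{main} by $m_1,\dots,m_6$, we then prove
\[ m_2=\frac43\,m_1,\qquad m_4=\frac{m_3+\log 2}{2},\qquad m_5=\frac45\,m_3 \]
without evaluating either side. The lemmas used for the last relation also give (\ref{F}) in a few lines. Besides Jensen's formula, we need only the residue theorem and the standard properties of the gamma function. Our arguments concern the formulas themselves and say nothing about their interpretation in $K$-theory.

The remaining results of \cite{L8} concern the generalized Mahler measure of Gon and Oyanagi \cite{GO},
\[ m(f_1,\dots,f_r):=\EE\max\{\log|f_1|,\dots,\log|f_r|\}. \]
They are the values of $m(P(x_1),\dots,P(x_n))$ for $P=1-x$, $\frac{1-x}{1+x}$ and $1+x-x^{-1}$, and a limit formula. We prove all of them in Section \ref{gen}. The three families are special values of a single integral, and the formula for the third is given in a corrected form.

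\section{Two integrals}

The first integral is a moment of the logarithm. As usual, $\Li_k(a)=\sum_{l\ge1}a^l/l^k$, so that $\Li_k(1)=\zeta(k)$ and $\Li_k(-1)=(2^{1-k}-1)\zeta(k)$ for $k\ge2$.

\begin{lem}\label{moment}
For $n\ge1$ and $-1\le a\le1$, let $M_n(a):=n\int_0^1t^{n-1}\log|1-a\e^{\pi\ii t}|\dd t$. Then
\[ M_n(a)=\sum_{j=1}^{\lfloor n/2\rfloor}\frac{(-1)^j\,n!}{(n-2j)!\,\pi^{2j}}\Li_{2j+1}(-a)-\cos\Big(\frac{n\pi}{2}\Big)\frac{n!}{\pi^n}\Li_{n+1}(a). \]
In particular, $M_2(1)=-M_2(-1)=\frac{7}{2\pi^2}\zeta(3)$.
\end{lem}

\begin{proof}
Fix $k\ge1$ and put $d_n=-n\int_0^1t^{n-1}\cos(\pi kt)\dd t$, with $d_0=-1$. Then $d_1=0$, and integration by parts gives $d_n=-\frac{n(n-1)}{(\pi k)^2}\big((-1)^k+d_{n-2}\big)$ for $n\ge2$. By induction,
\[ d_n=\sum_{j=1}^{\lfloor n/2\rfloor}\frac{(-1)^j\,n!}{(n-2j)!}\frac{(-1)^k}{(\pi k)^{2j}}-\cos\Big(\frac{n\pi}{2}\Big)\frac{n!}{(\pi k)^n}. \]
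The series $\log|1-a\e^{\pi\ii t}|=-\sum_{k\ge1}a^k\cos(\pi kt)/k$ converges in $L^2[0,1]$, so we may integrate it term by term.
\end{proof}

The second integral is a single residue. We write $\int_{(c)}$ for the integral upwards along the vertical line with real part $c$.

\begin{lem}\label{shift}
Let $g$ be holomorphic and of at most polynomial growth on the closed strip $c\le\re s\le c+1$. Then
\begin{align}
\frac1{2\ii}\int_{(c)}\frac{g(s)+g(s+1)}{\cos\pi s}\dd s&=g(\tfrac12) &&\text{if } |c|<\tfrac12,\label{cos}\\
\frac1{2\ii}\int_{(c)}\frac{g(w)+g(w+1)}{\sin\pi w}\dd w&=g(1) &&\text{if } 0<c<1.\label{sin}
\end{align}
\end{lem}

\begin{proof}
The left side of (\ref{cos}) is $\frac1{2\ii}\big(\int_{(c)}-\int_{(c+1)}\big)\frac{g(s)}{\cos\pi s}\dd s$. This is a clockwise integral around the strip, in which the integrand decays exponentially. The only possible pole is $s=\frac12$, with residue $-g(\frac12)/\pi$. Translating by $\frac12$ gives (\ref{sin}).
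\end{proof}

\section{Passing to Mahler measure}

Jensen's formula says that $\EE\log|a+bz|=\log\max\{|a|,|b|\}$ for constants $a,b$. Hence, if $f$ and $g$ do not involve $z$,
\begin{equation}\label{jensen}
m(f+gz)=m(f,g),\qquad m(f+z)=\EE\log^+|f|.
\end{equation}
In particular $m(1\pm x)=0$, so we may divide by such factors without changing a measure. We may also change the sign of a variable. Throughout, we set
\[ \tau(x):=\frac{1-x}{1+x},\qquad\text{so that}\quad \tau(-x)=\frac1{\tau(x)},\quad |\tau(\e^{2\ii\theta})|=|\tan\theta|. \]

Lemma \ref{moment} enters as follows. Suppose that $|P(\e^{\pi\ii t})|$ is even in $t$ and increasing for $0<t<1$. The largest of $n$ independent uniform points of $[0,1]$ has density $nt^{n-1}$, and therefore
\begin{equation}\label{max}
m(P(x_1),\dots,P(x_n))=n\int_0^1t^{n-1}\log|P(\e^{\pi\ii t})|\dd t.
\end{equation}
This use of monotonicity is also the starting point of \cite[Section 5]{L8}.

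Lemma \ref{shift} enters through the moments $\EE|f|^{2s}$, which are the zeta Mahler measures of \cite{Ak,KLO}. We need two of them, both beta integrals:
\begin{align}
\EE|\tau(x)|^{2s}&=\frac2\pi\int_0^{\pi/2}(\tan\theta)^{2s}\dd\theta=\frac1{\cos\pi s}, && |\re s|<\tfrac12,\label{sec}\\
\EE|1\pm x|^{2s}&=\frac2\pi\int_0^{\pi/2}(2\sin\theta)^{2s}\dd\theta=\frac{\Gamma(2s+1)}{\Gamma(s+1)^2}=:C(s), && \re s>-\tfrac12.\label{binom}
\end{align}

\begin{lem}\label{mellin}
Let $f$ be a nonzero rational function of variables other than $x$ and $z$. If $0<c<\frac12$ and $\EE|f|^{2c}<\infty$, then
\[ m(f\,\tau(x)+z)=\frac1{4\pi\ii}\int_{(c)}\frac{\EE|f|^{2s}}{s^2\cos\pi s}\dd s. \]
\end{lem}

\begin{proof}
For $u>0$ we have Perron's formula $\log^+u=\frac1{4\pi\ii}\int_{(c)}u^{2s}s^{-2}\dd s$, obtained by closing the contour to the left if $u\ge1$ and to the right if $u<1$. Put $u=|f\,\tau(x)|$ and take means. The double integral converges absolutely, so the claim follows from (\ref{jensen}), (\ref{sec}) and the independence of $f$ and $x$.
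\end{proof}

\section{Examples}

We now prove the six formulas of Theorem \ref{main} in order.

\subsection{Smyth's linear polynomial}

The substitution $x=-x_1$, $z=-yx_2$ preserves the measure on the torus and turns $1+x+y+z$ into $(1-x_1)+(1-x_2)y$. By (\ref{jensen}), (\ref{max}) and Lemma \ref{moment},
\[ m_1=m(1-x_1,1-x_2)=M_2(1)=\frac7{2\pi^2}\zeta(3). \]
This is essentially Smyth's own argument \cite[Appendix 1]{B1}.

\subsection{Smyth's second polynomial}

By (\ref{jensen}), $m_2=\EE\log\max\{|1+x+y|,|1+x+\bar y|\}$. Conjugating either variable exchanges the two entries of the maximum, so we may restrict to the quarter $S=\{\im x>0,\ \im y>0\}$ of the torus. There the first entry is the larger, because
\[ |1+x+y|^2-|1+x+\bar y|^2=4\im x\,\im y. \]
Thus
\begin{equation}\label{four}
m_2=4I,\qquad\text{where}\quad I:=\EE\big(\mathbf 1_S\log|1+x+y|\big).
\end{equation}

Now write $x=u_1/u_0$ and $y=u_2/u_0$, with $u_0,u_1,u_2$ independent and uniform on the circle. These points cut the circle into three arcs. Let $2\theta_j$ be the length of the arc that ends at $u_j$ when traversed counterclockwise. Since $\theta_0+\theta_1+\theta_2=\pi$,
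\[ |u_0+u_1+u_2|^2=3+2\sum_j\cos2\theta_j=1-8\cos\theta_0\cos\theta_1\cos\theta_2. \]
Hence the set where $|u_0+u_1+u_2|>1$ is the disjoint union of the three sets $\{\theta_j>\pi/2\}$, up to measure zero. Relabelling the points permutes these sets, and $\{\theta_0>\pi/2\}$ is $S$. Therefore
\begin{equation}\label{three}
m_1=\EE\log^+|u_0+u_1+u_2|=3I.
\end{equation}
Comparing (\ref{four}) and (\ref{three}),
\[ m_2=\frac43\,m_1=\frac{14}{3\pi^2}\zeta(3). \]
The decomposition into three sets is the familiar one which shows that three random points lie in a semicircle with probability $\frac34$.

\subsection{A product of two tangents}

Dividing by $(1+x)(1+y)$ gives
\begin{equation}\label{tt}
m_3=m(\tau(x)\tau(y)+z)=\EE\log^+|\tau(x)\tau(y)|.
\end{equation}
We divide further by $\tau(y)$ and change the sign of $y$. Then (\ref{jensen}), (\ref{max}) and Lemma \ref{moment} give
\[ m_3=m(\tau(x),\tau(y))=M_2(1)-M_2(-1)=\frac7{\pi^2}\zeta(3). \]

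\subsection{The example with $\log 2$}

Jensen's formula in $y$ gives $m_4=\EE\log\max\{2,|1+x+(1-x)z|\}$. Fix $x\neq\pm1$ and put $a=|1+x|$, $b=|1-x|$. After a rotation of $z$, the second entry is $|a+bz|$. As $|a+bz|^2=4+2ab\re z$, this entry exceeds $2$ exactly when $\re z>0$. So the mean over $z$ is
\[ \frac12\big(\log2+\log a+A(b/a)\big),\qquad A(r):=\frac1\pi\int_{-\pi/2}^{\pi/2}\log|1+r\e^{\ii\psi}|\dd\psi. \]
Since $r\,\partial_r\log|1+r\e^{\ii\psi}|=\partial_\psi\arg(1+r\e^{\ii\psi})$, we have
\[ rA'(r)=\frac2\pi\arctan r=\Pr\big(r|\tau(y)|>1\big). \]
Integrating from $0$ against $\mathrm{d}r/r$ yields $A(r)=\EE\log^+|r\,\tau(y)|$. (Equivalent expressions for the arctangent integral appear in \cite[Section 2]{R}.) Finally, $b/a=|\tau(x)|$ and $\EE\log a=0$, so (\ref{tt}) gives
\[ m_4=\frac{\log2+m_3}2=\frac7{2\pi^2}\zeta(3)+\frac{\log2}2. \]

\subsection{Condon's polynomial}

Divide by $1-x$ and change the sign of $x$. By Lemma \ref{mellin} and (\ref{binom}),
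\begin{equation}\label{condon}
m_5=m((1-y)\tau(x)+z)=\frac1{4\pi\ii}\int_{(1/3)}\frac{C(s)}{s^2}\frac{\dd s}{\cos\pi s}.
\end{equation}
In view of (\ref{cos}), we want to write $C(s)/s^2$ as a multiple of $H(s)+H(s+1)$. For $\re s>\frac14$, define
\[ F(s,w):=\frac{\Gamma(w)\Gamma(2s-w)}{\Gamma(s)^2\,(s-w)^2},\qquad H(s):=\frac1{2\ii}\int_{(1/4)}\frac{F(s,w)}{\sin\pi w}\dd w. \]

One estimate covers all questions of convergence. By Stirling's formula, $|\Gamma(u)|\e^{\pi|\im u|/2}$ and its reciprocal have at most polynomial growth on each closed vertical strip in $\re u>0$. Also $|\im w|+|\im(2s-w)|\ge2|\im s|$. So $\Gamma(w)\Gamma(2s-w)/\Gamma(s)^2$ is bounded by a polynomial in $|s|+|w|$ as long as its three arguments stay in such a strip, and the same holds if these arguments are shifted by real constants. In particular, $H$ is holomorphic for $\re s>\frac14$ and has at most polynomial growth on $\frac13\le\re s\le\frac43$.

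\begin{lem}\label{diff}
For $\re s=\frac13$ we have $\displaystyle H(s)+H(s+1)=\frac54\,\frac{C(s)}{s^2}$.
\end{lem}

\begin{proof}
Fix $s$ and let
\[ G(w):=\frac{\Gamma(w)\Gamma(2s+1-w)}{2s\,\Gamma(s+1)^2}. \]
Then
\[ F(s,w)-F(s+1,w+1)=\frac{\Gamma(w)\Gamma(2s-w)}{\Gamma(s+1)^2}=G(w)+G(w+1). \]
Indeed, by $\Gamma(u+1)=u\Gamma(u)$, the first equality is $s^2-w(2s-w)=(s-w)^2$ and the second is $(2s-w)+w=2s$. Setting $g(w):=F(s+1,w)+G(w)$, we get
\[ F(s,w)+F(s+1,w)=g(w)+g(w+1). \]
On the strip $\frac14\le\re w\le\frac54$, every gamma factor of $g$ has an argument with real part at least $\frac14$, and $\re(s+1-w)\ge\frac1{12}$. So $g$ is holomorphic there, and it has at most polynomial growth by the estimate above. Now (\ref{sin}) gives
\[ H(s)+H(s+1)=F(s+1,1)+G(1)=\frac{C(s)}{s^2}+\frac{C(s)}{4s^2}. \qedhere \]
\end{proof}

Combining (\ref{condon}), Lemma \ref{diff} and (\ref{cos}), we obtain $\frac54m_5=\frac1{2\pi}H(\frac12)$. By the reflection formula, $F(\frac12,w)=1/\big((\frac12-w)^2\sin\pi w\big)$. The substitution $w=\frac12-s$ therefore gives
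\[ \frac1{2\pi}H(\tfrac12)=\frac1{4\pi\ii}\int_{(1/4)}\frac{\dd s}{s^2\cos^2\pi s}=m_3, \]
where the last step is (\ref{tt}) and Lemma \ref{mellin} with $f=\tau(y)$. We conclude that
\[ m_5=\frac45\,m_3=\frac{28}{5\pi^2}\zeta(3). \]

The function $F$ is modelled on the telescoping proof \cite{vdP} of the Markov--Ap\'ery series $\zeta(3)=\frac52\sum_{n\ge1}(-1)^{n-1}n^{-3}\binom{2n}n^{-1}$, in which the $5$ arises from two terms in the same way; see \cite{KS} for the history. Telescoping of this Wilf--Zeilberger type has been applied to Barnes integrals by Guillera \cite{Gu}, among others, and to two-variable Mahler measures by Guillera and Rogers \cite{GR}. We do not know of an earlier application to (\ref{E}).

\subsection{The four-variable polynomial}

Dividing by $(1-x_1)(1+y)$ and changing the sign of $x_1$, we have $m_6=m(f\,\tau(x_1)+z)$ with $f=\frac{1+x}{1+y}$. By (\ref{binom}) and the reflection formula,
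\[ \EE|f|^{2s}=C(s)C(-s)=\frac{\tan\pi s}{\pi s},\qquad |\re s|<\tfrac12. \]
Lemma \ref{mellin} and an integration by parts give
\[ m_6=\frac1{4\pi^3\ii}\int_{(1/4)}\Big(\frac1{\cos\pi s}\Big)'\frac{\dd s}{s^3}=\frac3{4\pi^3\ii}\int_{(1/4)}\frac{\dd s}{s^4\cos\pi s}. \]
The function $g(s)=\sum_{k\ge0}(-1)^k(s+k)^{-4}$ is holomorphic and bounded for $\re s\ge\frac14$, and $g(s)+g(s+1)=s^{-4}$. By (\ref{cos}),
\[ m_6=\frac3{2\pi^3}\,g(\tfrac12)=\frac{24}{\pi^3}\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^4}=\frac{24}{\pi^3}\Lf(\chi_{-4},4). \]
This completes the proof of Theorem \ref{main}.

\section{Generalized Mahler measures}\label{gen}

Each of the three families follows from (\ref{max}) and Lemma \ref{moment}, for every $n\ge1$.

\subsection{The family $P=1-x$}

Here the measure is $M_n(1)$, which is the formula of Gon and Oyanagi \cite{GO}:
\begin{multline}\label{fam1}
m(1-x_1,\dots,1-x_n)=\sum_{j=1}^{\lfloor n/2\rfloor}\frac{(-1)^j\,n!\,(1-2^{2j})}{(n-2j)!\,(2\pi)^{2j}}\zeta(2j+1)\\
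-\cos\Big(\frac{n\pi}2\Big)\frac{n!}{\pi^n}\zeta(n+1).
\end{multline}

\subsection{The family $P=\frac{1-x}{1+x}$}

Here the measure is $M_n(1)-M_n(-1)$, which is Lal\'{\i}n's formula:
\begin{multline}
m(\tau(x_1),\dots,\tau(x_n))=\sum_{j=1}^{\lfloor n/2\rfloor}\frac{(-1)^j\,n!\,(1-2^{2j+1})}{(n-2j)!\,(2\pi)^{2j}}\zeta(2j+1)\\
+\cos\Big(\frac{n\pi}2\Big)\frac{n!\,(1-2^{n+1})}{(2\pi)^n}\zeta(n+1).
\end{multline}

\subsection{The family $P=1+x-x^{-1}$}

Let $\varphi=\frac{\sqrt5-1}2$, so that $\varphi^2+\varphi^{-2}=3$. For $x=\e^{\ii\theta}$,
\[ |P(x)|^2=3-2\cos2\theta=\varphi^{-2}\,|1-\varphi^2x^2|^2. \]
Since $x^2$ is again uniform on the circle, the measure is $M_n(\varphi^2)-\log\varphi$. That is,
\begin{multline}\label{fam3}
m(P(x_1),\dots,P(x_n))=\sum_{j=1}^{\lfloor n/2\rfloor}\frac{(-1)^j\,n!}{(n-2j)!\,\pi^{2j}}\Li_{2j+1}(-\varphi^2)\\
-\cos\Big(\frac{n\pi}2\Big)\frac{n!}{\pi^n}\Li_{n+1}(\varphi^2)-\log\varphi.
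\end{multline}
For $n=1$ and $n=2$ this gives $-\log\varphi$ and $\frac2{\pi^2}\big(\Li_3(\varphi^2)-\Li_3(-\varphi^2)\big)-\log\varphi$, the two values recorded in \cite[Section 5.3]{L8}.

The expression for general $n$ printed in the arXiv version of that section needs to be corrected, and (\ref{fam3}) replaces it. At $n=2$ the printed expression is
\[ -\frac8{\pi^2}\re\big(\Li_3(-\ii\varphi)-\Li_3(-\varphi)+\Li_3(\ii\varphi^{-1})-\Li_3(\varphi^{-1})\big)\approx1.60, \]
whereas the measure cannot exceed $\log\sqrt5\approx0.80$.

\subsection{The limit of many functions}

Let $\|P\|_\infty$ be the supremum of $|P|$ over the points of $\TT^n$ where $P$ is defined. It may be infinite.

\begin{prop}
Let $P\in\Cset(x_1,\dots,x_n)$ be nonzero, and let $f_1,f_2,\dots$ be copies of $P$ in disjoint sets of variables. Then
\[ \lim_{r\to\infty}m(f_1,\dots,f_r)=\log\|P\|_\infty. \]
\end{prop}

\begin{proof}
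The random variables $Y_r=\max_{i\le r}\log|f_i|$ increase with $r$ and are at most $\log\|P\|_\infty$. If $t<\log\|P\|_\infty$, then $\log|P|>t$ on a nonempty open subset of $\TT^n$, so $\Pr(Y_r\le t)=\Pr(Y_1\le t)^r\to0$. Hence $Y_r\to\log\|P\|_\infty$ almost surely. Since $Y_1$ is integrable, the monotone convergence theorem applies.
\end{proof}

Taking $P=1-x$ and $n=2k-1$ in (\ref{fam1}), we obtain the last formula of \cite{L8}:
\[ \lim_{k\to\infty}\sum_{j=1}^{k-1}(-1)^j\binom{2k-1}{2j}\frac{(2j)!\,(1-2^{2j})}{(2\pi)^{2j}}\zeta(2j+1)=\log2. \]

\end{document}
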